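\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\1}{\mathds 1}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}\newcommand{\lam}{\lambda}\newcommand{\Lam}{\Lambda}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\sd}{\operatorname{sd}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

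\begin{document}

\title{Riesz bases of exponentials and equidecomposability of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polytope in $\R^d$, which need not be convex or connected, admits a Riesz basis of exponentials whenever it can be cut along hyperplanes parallel to its facets and reassembled by translations into parallelepipeds. No arithmetical condition is imposed on the translations. The result applies in every dimension to all polytopes whose facets are paired by translations, and to all finite unions of non-overlapping parallelepipeds in arbitrary positions. It also shows that any polytope which is equidecomposable with a cube has such a basis once finitely many arbitrarily small parallelepipeds are removed from it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Riesz bases}
A bounded set $S\subset\R^d$ is said to have a \emph{Riesz basis of exponentials} if, for some $\Lam\subset\R^d$, the system
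\[
E(\Lam)=\{e^{2\pi i\lam\cdot x}\}_{\lam\in\Lam}
\]
is the image of an orthonormal basis of $L^2(S)$ under a bounded invertible operator. We study the existence of such a basis when $S$ is a \emph{polytope}, by which we mean any finite union of $d$-dimensional simplices.

\subsection{Known constructions}
The most general constructions rest on equidecomposability. A bounded set which multi-tiles by a lattice has a Riesz basis of exponentials \cite{GL14,Kol15}. Grepstad and Lev \cite{GL18} used Meyer's quasicrystals to prove the same for Riemann measurable bounded remainder sets. By \cite{GL15}, these are the sets which can be cut and reassembled into a parallelepiped with all the translations, and the edges of the parallelepiped, in a group $\Z\alpha+\Z^d$. In both results the translations lie in a group of rank at most $d+1$.

Arithmetical conditions have been removed for sets with a special geometry. Kozma and Nitzan treated finite unions of intervals \cite{KN15} and of boxes with parallel axes \cite{KN16}. Debernardi and Lev \cite{DL22} treated zonotopes, extending a result of Lyubarskii and Rashkovskii \cite{LR00}.

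\subsection{Obstructions}
The first set with no Riesz basis of exponentials was found by Kozma, Nitzan and Olevskii \cite{KNO23}. Recently Wan \cite{Wan26} and Ortega-Cerd\`a \cite{OC26} proved that balls and triangles have no such basis. Both proofs exploit a part of the boundary which is not matched, under translation, by a part facing the other way. For orthogonal bases, Lev and Liu \cite{LL} showed that the polytope must be equidecomposable with a cube by translations.

This raises the question of whether matching of the boundary, or equidecomposability, is by itself enough to produce a Riesz basis.

\subsection{Results}
We answer the question affirmatively when the cuts are parallel to the facets.

\begin{definition*}
Let $S$ be a polytope. A convex polytope is \emph{admissible} if it is an intersection of half-spaces bounded by hyperplanes parallel to facets of $S$. We denote by $\cT$ the additive group generated by the functions
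\[
\1_{K+t}-\1_K\qquad\text{and}\qquad \1_\Pi ,
\]
where $K$ is an admissible polytope, $t\in\R^d$ is arbitrary, and $\Pi$ is an admissible parallelepiped. Functions which agree a.e.\ are identified.
\end{definition*}

\begin{theorem}\label{thm:main}
Let $S\subset\R^d$ be a polytope such that $\1_S\in\cT$. Then there is $\Lam\subset\R^d$ such that $E(\Lam)$ is a Riesz basis in $L^2(S)$.
\end{theorem}

The hypothesis can often be read off the boundary. We say that \emph{the facets of $S$ are paired by translations} if $\partial S$ has a face-to-face subdivision into convex cells, whose $(d-1)$-dimensional cells can be grouped in pairs $\sigma,\sigma+t$, with $S$ lying on opposite sides of the two cells.

\begin{theorem}\label{thm:paired}
Every polytope in $\R^d$ whose facets are paired by translations has a Riesz basis of exponentials.
\end{theorem}

The next statement contains the existence theorems of \cite{KN16} and \cite{DL22}.

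\begin{corollary}\label{cor:union}
Let $S$ be a finite union of convex polytopes with disjoint interiors, each of which is centrally symmetric and has centrally symmetric facets. Then $S$ has a Riesz basis of exponentials.
\end{corollary}

When cuts in all directions are allowed we obtain a slightly weaker conclusion.

\begin{corollary}\label{cor:stable}
Let a polytope $S$ be equidecomposable with a cube, by translations of polytopal pieces. Then one can remove from $S$ finitely many parallelepipeds, of arbitrarily small diameter and in a number depending only on $S$, so that the remaining set has a Riesz basis of exponentials.
\end{corollary}

Indeed, it suffices to remove disjoint parallelepipeds from the interior of $S$, so that every facet direction of the pieces and of the cube occurs among their facets. We do not know whether the removal can always be avoided (see Section \ref{sec:open}).

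\subsection{Examples}

\begin{example}
The union of finitely many disjoint cubes in $\R^d$, of any sizes and orientations, has a Riesz basis of exponentials. So does a cube with finitely many such cubes removed from its interior.
\end{example}

\begin{example}
The regular $120$-cell in $\R^4$ has a Riesz basis of exponentials. It is not a zonotope, since its two-dimensional faces are pentagons.
\end{example}

\subsection{Outline}
The proof has three parts. First we show that clusters of real frequencies can imitate arbitrary real Fourier multipliers, acting on a bounded number of ``layers'' of $S$ (Section \ref{sec:mult}). Next we use the facets which appear in these layers to cut functions along admissible hyperplanes (Section \ref{sec:cut}). On a lattice of mesh $1/P$, this allows us to move almost $P^{d-1}$ pieces of size $1/P$. That is too few to deal with the facets of $S$, but it is enough for a neighborhood of the faces of lower dimension (Section \ref{sec:sheets}). What remains is a family of one-dimensional problems, which we solve by perturbation, one facet direction at a time (Section \ref{sec:one}). Sections \ref{sec:prelim} and \ref{sec:chains} are preparatory, and the parts are put together in Section \ref{sec:proof}.

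The division into layers and the use of simultaneous approximation come from Kozma and Nitzan \cite{KN15,KN16}; a related decomposition appears in \cite{DL22}. Sampling on generic cosets of a lattice is due to Kolountzakis \cite{Kol15}. Section \ref{sec:chains} borrows from the homological theory of scissors congruence \cite{Dup01} and from the deformation theorem of Federer and Fleming \cite{FF60}.

The case $d=1$ is the theorem of \cite{KN15}, so we assume throughout that $d\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sampling}
Let $PW_S$ be the space of Fourier transforms $F=\widehat f$ of functions $f\in L^2(S)$. Then $E(\Lam)$ is a Riesz basis if and only if $F\mapsto F|_\Lam$ is an isomorphism from $PW_S$ onto $\ell^2(\Lam)$, see \cite{OU16}. The operators $F\mapsto\{\partial^\alpha F(\lam+a_\lam)\}_{\lam\in\Z^d}$ are bounded into $\ell^2$, uniformly for bounded $a_\lam$. Hence Taylor's formula may be applied to them in operator norm.

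\begin{lemma}\label{lem:small}
A parallelepiped of sufficiently small diameter has a Riesz basis $E(\Lam)$ with $\Lam\subset\Z^d$.
\end{lemma}

\begin{proof}
Move each frequency of its orthogonal basis to a nearest point of $\Z^d$. In coordinates which make the parallelepiped a unit cube, the displacements are at most a constant times the diameter. The Paley--Wiener stability theorem \cite[Section 4.3]{OU16} says that a uniformly small displacement preserves the Riesz basis property.
\end{proof}

\subsection{Solvable spaces}
We identify $L^2(\T^d)$ with $\ell^2(\Z^d)$ by the Fourier transform. A \emph{multiplier} is multiplication by a bounded function of $\lam\in\Z^d$. The translation $\tau_tG(x)=G(x-t)$ is a multiplier, and $\tau_t+\tau_{-t}$ is a real one. A \emph{system of equations} on $L^2(\T^d)^n$ is an operator
\[
G\longmapsto\Big(\sum_{k}\mu_{ik}\widehat G_k\Big|_{\Lam_i}\Big)_i\in\bigoplus_i\ell^2(\Lam_i)
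\]
with finitely many sets $\Lam_i\subset\Z^d$ and \emph{real} multipliers $\mu_{ik}$.

A closed subspace $H\subset L^2(\T^d)^n$ is \emph{solvable} if some system maps it isomorphically onto the target. We say that $H$ \emph{reduces} to $H'$ if solvability of $H'$ implies that of $H$. Convergence of subspaces will mean norm convergence of the orthogonal projections. We shall use four rules.
\begin{enumerate}
\item[(R1)] If a matrix of real multipliers maps $H$ isomorphically onto $H'$, then $H$ reduces to $H'$.
\item[(R2)] If a system maps $H$ onto the target, then $H$ reduces to the kernel of the system in $H$.
\item[(R3)] If $H$ reduces to each $H_T$, and $H_T\to H'$, then $H$ reduces to $H'$.
\item[(R4)] Let a matrix $\mathsf M$ of real multipliers map $H$ onto a closed space $U\subset L^2(\T^d)^p$. Let $Y$ be another space, and let $y'$ denote a group of $p$ coordinates of $y\in Y$. If $U+\{y':y\in Y\}=L^2(\T^d)^p$, then $H\oplus Y$ reduces to
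\[
(H\cap\ker \mathsf M)\oplus\{y\in Y:y'\in U\}.
\]
\end{enumerate}
The first two are clear, and the third holds because invertibility is an open condition. For (R4), apply (R2) to the equations $\mathsf MG-\eps y'=0$, and let $\eps\to0$. Each rule may also be applied to one summand of a direct sum.

\subsection{Step spaces}
For a lattice $L$ and a function $f$ on $\R^d$ we put
\[
\chi^L_f(x)=\sum_{l\in L}f(x+l).
\]
If $f$ is defined on $\R^d/L'$, where $L'\subset L$, we sum over $L/L'$. We write $\chi^L_A$ when $f=\1_A$.

Let $L\supset\Z^d$, with dual lattice $L^*\subset\Z^d$. A \emph{step space} for $L$ is a space
\[
\{G\in L^2(\T^d)^n:(G(x+l))_{l\in L/\Z^d}\in V(x)\ \text{a.e.}\},
\]
where the \emph{fiber} $V(x)$ is a subspace which depends measurably on $x$ and takes finitely many values. We call $\dim V(x)$ the \emph{dimension function}. A finite combination of translations from $L$ acts on the fibers by a constant matrix. So its kernel and its image, on a step space, are again step spaces.

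An index $i$ is a \emph{pivot} of a subspace $V\subset\C^r$ if some vector of $V$ has its first nonzero coordinate in place $i$. A basis in echelon form gives the following.

\begin{lemma}\label{lem:flag}
As $T\to\infty$, the space $\diag(T^{-i})V$ tends to the coordinate subspace given by the pivots of $V$. Its orthogonal complement $\diag(T^{i})V^\perp$ tends to the complementary coordinate subspace.
\end{lemma}

Finally, consider finitely many finite-dimensional spaces $V$ of real-analytic functions on $\R^k$. Vanishing at $i$ generic points imposes $\min(i,\dim V)$ independent conditions on each $V$. Here ``generic'' means outside the zero set of a nonzero analytic function. For $k=1$ the same holds for zeros counted with prescribed multiplicities, since the Wronskian of independent functions is not identically zero.

\section{Chains and equidecomposability}\label{sec:chains}

\subsection{}
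Let $\cN$ contain one normal vector for each facet direction of $S$. Fix a basis $\nu_1,\dots,\nu_d$ in $\cN$, and call a \emph{box} a product of intervals in the coordinates $\nu_i\cdot x$. A \emph{flat} is an intersection of hyperplanes with normals in $\cN$, or $\R^d$ itself. In this section admissible polytopes and boxes may have any dimension. An \emph{admissible chain} is an integer combination of oriented admissible polytopes, taken up to subdivision. The admissible $d$-chains form a group $\cA$ of functions, and $\cT\subset\cA$.

A \emph{formal $k$-chain} $c$ is an integer combination of \emph{simplices}, that is, of ordered $(k+1)$-tuples of points. Let $|c|$ be the sum of the absolute values of its coefficients, and $[c]$ the polyhedral chain which it defines. We write $c\equiv0\pmod G$ if $c$ is a combination of chains $\sigma-\tau_t\sigma$ with $t\in G$.

\begin{lemma}\label{lem:maps}
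There are additive maps $\Phi,\Psi,\Delta$ from formal chains to admissible chains, commuting with translations, such that:
\begin{enumerate}
\item[(i)] $\Phi$ and $\Psi$ fix points and commute with $\partial$, and $\Phi-\Psi=\partial\Delta+\Delta\partial$.
\item[(ii)] $\Phi\sigma$ lies in the smallest flat containing $\sigma$, and $\Psi\sigma$ consists of boxes.
\item[(iii)] If $\sigma$ has bounded diameter, then its three images consist of boundedly many cells, lying within a bounded distance of $\sigma$.
\item[(iv)] If the simplices of a $k$-chain $c$ lie in $k$-dimensional flats, and those of $\partial c$ lie in $(k-1)$-dimensional flats, then $\Phi c=[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the maps on one simplex in each translation class, by induction on the dimension. Each time we must fill one of the cycles $\Phi\partial\sigma$, $\Psi\partial\sigma$, $\Phi\sigma-\Psi\sigma-\Delta\partial\sigma$. The hyperplanes which define the cells of the cycle (and, for $\Phi$, the flat of $\sigma$) cut a box around $\sigma$ into boundedly many cells. The box and its intersection with the flat are contractible, and only finitely many combinatorial types occur. This gives (i)--(iii).

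For (iv), write $c=\sum c_V$ with $c_V$ in the $k$-dimensional flat $V$. A simplex of $\partial c_V$ occurs in $\partial c$ or in some other $\partial c_{V'}$, so it lies in a flat of dimension $k-1$. By induction $\Phi\partial c_V=[\partial c_V]$. It remains to note that a $k$-chain in $V$ is determined by its boundary.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:paired} and Corollary \ref{cor:union}]
Let the facets of $S$ be paired. The barycentric subdivision of the cells gives a formal cycle $z\equiv0\pmod{\R^d}$ with $\Phi z=[z]=\partial S$. Then $\Delta z\in\cT$. The function $\1_S-\Delta z$ has boundary $\Psi z$, so it is a combination of boxes. Hence $\1_S\in\cT$.

In Corollary \ref{cor:union}, each of the convex polytopes has its facets paired by translations. They are also admissible: among their facets with a given direction, one on an outermost hyperplane cannot be covered by another of the polytopes. So again $\1_S\in\cT$.
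\end{proof}

\subsection{}
From now on we assume that $\1_S\in\cT$. We have to distinguish two cases.

\emph{Case I: $S$ is centrally symmetric.} We assume $S=-S$, and put $f^\sharp(x)=f(x)+f(-x)$.

\emph{Case II: $S$ is not centrally symmetric.} We put $f^\sharp=f$.

\begin{lemma}\label{lem:half}
There is $f_0\in\cT$ with $f_0^\sharp=\1_S$.
\end{lemma}

\begin{proof}
Only Case I needs a proof. Let $\sd_n$ be the edgewise subdivision of order $n$ (see \cite{EG00}). It is a chain map, and it cuts a $k$-simplex into $n^k$ simplices. For a $d$-simplex $\sigma$, the chain $\sd_n(n\sigma)$ consists of translates of $d!$ fixed simplices, each of which occurs $\binom{n+j}{d}$ times for some $0\le j<d$. Let $D_n$ denote dilation by $n$, which is an automorphism of $\cA/\cT$. Applying $\Phi$, we see that for each $a\in\cA/\cT$,
\[
D_na=\sum_{j=1}^d\binom nj a_j\qquad(n\ge1),
\]
where the $a_j$ are integer combinations of $D_1a,\dots,D_da$. For $n=2^d$ all the binomial coefficients are even. Hence multiplication by $2$ is both surjective and injective on $\cA/\cT$.

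Let $S^+=S\cap\{\nu_1\cdot x>0\}$, and choose $g\in\cA$ with $2g-\1_{S^+}\in\cT$. Then $2g^\sharp\in\cT$, so $g^\sharp\in\cT$. The function $f_0=\1_{S^+}-2g+g^\sharp$ has the required properties.
\end{proof}

\subsection{}
In the next two lemmas, \emph{short} refers to chains whose simplices have bounded diameter. The implied constants depend on this bound.

\begin{lemma}\label{lem:iso}
Let $z$ be a short $(d-1)$-chain in a hyperplane, and let $a$ be the area of $[z]$, counted with absolute multiplicities. Then there is a short chain $z'$ in the same hyperplane with $\partial z'=\partial z$ and $|z'|=O(|\partial z|+a)$.
\end{lemma}

\begin{proof}
Fix a periodic triangulation of the hyperplane. As in Lemma \ref{lem:maps}, there is a chain map $\pi$ into its simplicial chains, and a homotopy $\delta$ with $1-\pi=\partial\delta+\delta\partial$, both taking a short simplex to boundedly many short ones. Put $z'=\pi z+\delta\partial z$. Then $\partial z'=\partial z$ and $[\pi z]=[z]-[\delta\partial z]$. Finally, $|\pi z|$ is comparable with the area of $[\pi z]$.
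\end{proof}

Suppose that the translates of a box by a lattice cover $\R^d$. Keeping the lexicographically first point of the box in each coset, we get a fundamental domain which is a finite union of boxes. We call it a \emph{box domain}.

\begin{lemma}\label{lem:fill}
Let $L$ be a lattice with a basis close to the one dual to $\nu_1,\dots,\nu_d$. Let $c$ be a formal $d$-chain with $\partial c=y_0+y_1+y_2$. Assume that $y_0\equiv0\pmod L$, that $y_1$ is short and $y_1\equiv0\pmod{\R^d}$, and that $y_2$ is a sum of cycles each lying in a flat of dimension $d-1$. Then
\[
\chi^L_{\Phi c}+\chi^L_E=\mathrm{const},
\]
where $E$ is a sum of $O(|y_1|)$ terms of the forms
\begin{equation}\label{eq:terms}
\1_{K+t}-\1_K\quad(K\text{ admissible}),\qquad-\1_K\quad(K\text{ a box}).
\end{equation}
The sets $K$ may be taken to have diameter less than any fixed constant.
\end{lemma}

\begin{proof}
The chain $y=y_0+y_1$ is a cycle and $\Phi y_2=0$, so $\partial(\Phi c-\Delta y)=\Psi y$. The contributions of $y_0$ vanish after periodization, and $\Delta y_1$ is a sum of $O(|y_1|)$ terms of the first kind.

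The boundary of $\psi=\chi^L_{\Phi c-\Delta y}$ is the periodization of $\Psi y_1$. Take a bounded box containing a box domain of $L$, with generic lowest corner $x^0$. Join $x^0$ to $x$ by changing the $d$ coordinates in turn. The points $x$ whose path crosses a given boundary cell form a box. So on the box domain, $\psi-\psi(x^0)$ is a signed sum of $O(|y_1|)$ boxes. We may cut all the sets into small pieces. The sign of a small box can be reversed, modulo a constant, by passing to its complement in a box domain which contains it.
\end{proof}

\subsection{}\label{sec:generic}
Fix a triangulation of $S$ and a representation of $f_0$ by generators of $\cT$. Let $\K\subset\R$ be a countable field containing the coordinates of all the vertices, translations and normals involved. Points with coordinates in $\K$ will be called \emph{$\K$-points}.

By Baire's theorem there is a basis $e_1,\dots,e_d$ whose coordinates are algebraically independent over $\K$, and which has the following property: for every $a$ there are infinitely many integers $q$ such that all the numbers $q\,\nu_i\cdot e_j$ are within $q^{-a}$ of integers. Both properties persist if the $e_j$ are replaced by rational multiples.

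We use $e_1,\dots,e_d$ as the coordinate basis, and regard the normals as linear functionals. The coordinate $x_d$ is called the \emph{height}. We shall need two consequences of the independence.
\begin{enumerate}
\item[(G1)] Distinct $\K$-points have distinct heights. In particular, no one-dimensional flat is horizontal.
\item[(G2)] Let $0\ne v\in\Q^d$, $s_\nu\in\K$ and $l_\nu\in\Q^d$. If $\sum_{\nu\in\cN}(s_\nu+\nu\cdot l_\nu)/(\nu\cdot v)$ is rational, then $s_\nu=0$ and $l_\nu\in\Q v$ for all $\nu$.
\end{enumerate}
To see (G2), complete $v$ to a rational basis, and subtract multiples of $v$ from the $l_\nu$. The relation is then an identity of rational functions in the original coordinates of $v$. The numerators do not involve $v$, and the poles are distinct. Note that (G2) gives $\nu\cdot l\notin\K$ for $0\neq l\in\Q^d$.

\section{From exponentials to multipliers}\label{sec:mult}

\subsection{}
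Define
\[
n(x)=\#\{k\in\Z:x+ke_1\in S\},\qquad
\chi_j(x)=\#\{l\in\{0\}\times\Z^{d-1}:n(x+l)>j\}.
\]
We call $\{n>j\}$ the $j$-th \emph{layer}. Thus $\sum_{j\ge0}\chi_j=\chi_S^{\Z^d}$. We are going to refine the lattice, replacing $e_d$ by $e_d/N$ and the other $e_i$ by $e_i/(NN')$. Here $N'$ is a large integer, and then $N\to\infty$ through rational values. We first select a bounded number of sets in $\T^d$, from distinct layers.

\emph{Walls.} Let $h(y)$ be the length of the intersection of $S$ with the line through $(0,y)$ in direction $e_1$. Let $g_\nu(y)$ be the number of facets with normal $\nu$ met by this line, with signs according to the side on which $S$ lies. We divide $\R^{d-1}$ into finitely many convex cells, over each of which the same facets are met. On each cell $h$ is affine, and by (G2) it is not constant if some $g_\nu\ne0$ there.

No $g_\nu$ vanishes identically, as one sees by (G1) near the lowest point of the facets with normal $\nu$. Also $\int g_\nu=0$, since this holds for the generators of $\cT$. So for each $\nu$, and each of the two sides, there is a point $p$ on a corresponding facet near which $h$ is affine and not constant. In particular $h(p)<\max h$.

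In Case II we add one more point. Let $\zeta_0$ be the sum of the highest and the lowest points of $S$. The same argument, applied to $\1_S-\1_{\zeta_0-S}\ne0$, shows that the functions $g_\nu$ of $S$ and of $\zeta_0-S$ differ on an open set, for some $\nu$. By symmetry we may suppose that the one for $S$ is nonzero there. Either $h$ differs there from its reflection, or both are non-maximal and the two sets have different oriented facets over this open set. In both cases there is an open set of facet points $p$ with $h(p)<\max h$ such that
\begin{equation}\label{eq:witness}
h(\zeta_0-p)\ne h(p),\quad\text{or $\zeta_0-p$ is not on a facet facing the opposite way.}
\end{equation}

Choose all these points $p$ with distinct values of $h$, and fix $h_0$ between these values and $\max h$. After refining the lattice, put $J=\lfloor NN'h_0\rfloor$. Move each $p$ slightly within its facet, so that no other point of $p+\Z^d$ lies on $\partial S$. When $x$ crosses the facet at $p$, exactly one function $\chi_j$ jumps, and it jumps by $1$. For large $N$ these indices $j$ are distinct and less than $J$, and they tend to infinity. A suitable level set of $\chi_j$ coincides near $p$ with a half-space. We call it a \emph{wall set}.

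\emph{Bands.} Let $m$ be given, and let $t_1<\dots<t_r$ be the heights of the vertices of the triangulation before the refinement. Fix a rational $\eps>0$ with all $|\eps t_i|<1/20$. Put $b^-=\eps t_1$ and $b^+=\eps t_r$, and let $100\gamma$ be the least of the numbers $\eps(t_{i+1}-t_i)$. By Dirichlet's theorem there are arbitrarily large $N\in\Z+\eps$ such that each $Nt_i$ is within $\gamma/2$ of $\eps t_i$ modulo $1$. We use only such $N$.

The number of points of $x_d+\Z$ which are heights of points of $S$ now takes two values, $\mu$ and $\mu+1$. The larger one is taken on a set close to $\eps$ times the original set of heights. Let $\mu_j(x)$ be the number of heights at which $x+\Z^d$ meets the $j$-th layer. If $N'$ is large, then every nonempty horizontal section of $S$, at distance at least $\gamma$ from the heights of the vertices, contains a cube of side $m+1$. Hence for $j<m$ we have $\mu-O(1)\le\mu_j\le\mu+1$, and the \emph{band} $A_j=\{\mu_j>\mu\}\subset\T^d$ satisfies
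\begin{equation}\label{eq:band}
\{|x_d-b^++3\gamma|<\gamma\}\cup\{|x_d-b^--3\gamma|<\gamma\}\subset A_j\subset\{b^--\gamma\le x_d\le b^++\gamma\}.
\end{equation}
The band $A_0$ has just one highest point and one lowest point, the images of those of $S$.

Let $A_0,\dots,A_{w-1}$ list the bands and then the wall sets. They are finite unions of admissible polytopes, and they have the following properties.
\begin{enumerate}
\item[(S1)] $A_0$ is not invariant under any nonzero translation of $\T^d$.
\item[(S2)] In Case I, $A_i=-A_i$ for all $i$.
\item[(S3)] In Case II, no reflection $x\mapsto z-x$ preserves $A_0$ and all the wall sets.
\end{enumerate}
For (S3), invariance of $A_0$ forces $z=\zeta_0$. Invariance of the last wall set would then place a lattice translate of $\zeta_0-p$ on an opposite facet, in the same layer as $p$. The translation is zero by (G2), and this contradicts \eqref{eq:witness} for large $N$.

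\subsection{}
Put $H_0=\bigoplus_{i<w}L^2(A_i)$. The next result says that arbitrary real equations may be imposed on $H_0$, at the price of adding a space in general position.

\begin{proposition}\label{prop:mult}
Given $m$ and a number of coordinates $p$, one can choose $N',N$ and $c>0$ with the following property. Let $B\ge1$, and let $L\supset\Z^d$ be a lattice containing $d$ independent vectors of length at most $cB^{-3}$. Consider the step space
\[
X=L^2(\T^d)^p\oplus L^2(\R^d/L)^{2B},
\]
whose fiber has dimension $r=p[L:\Z^d]+2B$. Suppose that
\begin{equation}\label{eq:dimY}
\delta(x)=\chi^L_S(x)-\sum_{i<w}\chi^L_{A_i}(x)-\mathrm{const}
\end{equation}
takes values in $\{0,\dots,r\}$. Let finitely many subspaces $V\subset\C^r$ be given. Then there is a step space $Y\subset X$, with dimension function $\delta$, such that:
\begin{enumerate}
\item[(i)] $\dim(Y(x)\cap V)=\max(0,\delta(x)+\dim V-r)$ for each given $V$;
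\item[(ii)] if $H_0\oplus Y$ is solvable, then $S$ has a Riesz basis of exponentials.
\end{enumerate}
\end{proposition}

The rest of the section is the proof. Put $n_\lam=w+p+2B$ for $\lam\in L^*$, and $n_\lam=w+p$ for the other $\lam\in\Z^d$. Put $k_\lam=C_1n_\lam^3$, where $C_1$ is a large absolute constant. Denote the smaller of these two degrees by $k$ and the larger by $k'$. Note that $k$ does not depend on $N$.

We use the usual fibers of $PW_S$. The sequence $\{F(\lam+a)\}_{\lam\in\Z^d}$ consists of the Fourier coefficients of
\[
x\longmapsto e^{-2\pi ia\cdot x}f_x(a),\qquad f_x(a)=\sum_{l\in\Z^d}f(x+l)e^{-2\pi ia\cdot l},\quad x\in[0,1)^d .
\]

\subsection{}\label{sec:points}
We first choose sampling points for each layer $j<J$. Let $V_j(x)$ be the span of the functions $z\mapsto e^{-2\pi iz\cdot l}$ on $\R^{d-1}$, over the $l$ counted by $\chi_j(x)$. Take $\max\chi_j$ generic points $z$. Evaluation at them is injective on $V_j(x)$, and the $i$-th point is a pivot exactly on the set $\{\chi_j\ge i\}$. For $j<m$, we put in front of these $\max\mu_j$ generic points of the last coordinate axis. Their pivot sets are $\{\mu_j\ge i\}$, and the later ones become $\{\chi_j-\mu_j\ge i\}$.

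Write $A_z$ for the pivot set of the point $z$. Each of $A_0,\dots,A_{w-1}$ occurs in this way. The spaces $V_j(x)$ are translation invariant, so we may place the corresponding point at $z=0$. We call these $w$ points \emph{special}. Any other point is called \emph{variable} if $A_z$ is neither empty nor all of $\T^d$. Points with empty $A_z$ are discarded.

We claim that there are $O(N^{d-1})$ variable points in all, and $o(N^{d-1})$ in each layer. We have to bound the oscillation of $\chi_j$. Since $n$ differs from the rescaled function $h$ by $O(1)$, the contribution of one cell oscillates by $O(N^{d-2})$, unless $h$ is constant on the cell and within $O(1)$ of $j$. This exception concerns boundedly many $j$. On such a cell, $n(x)$ is a function of the numbers $(\nu\cdot x)/(\nu\cdot e_1)$ modulo $1$, constant on boundedly many products of intervals. By (G2) and Weyl's theorem, these numbers are jointly equidistributed along $x+\{0\}\times\Z^{d-1}$, uniformly in $x$. So the oscillation is $o(N^{d-1})$.

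Since $h_0<\max h$, there is $c_1>0$ such that $n\ge J+c_1N$ over a cube of side $2c_1N$. By the claim, we can divide the layers into a bounded number of groups, each having at most $\frac12(c_1N)^{d-1}$ variable points. We put all the layers with special points in the first group. Assign generic real numbers to the groups, with $0$ for the first one, and let $s_j^0$ be the number assigned to layer $j$. Put
\[
s_j=s_j^0+\eta c_j,
\]
where the distinct real numbers $c_j$ are specified below, and $\eta>0$ is small. From now on, a point $z$ of layer $j$ stands for $(s_j,z)\in\R^d$.

\subsection{}
Let $\cV_j$ consist of those $F\in PW_S$ which vanish on the hyperplanes $a_1\in s_i+\Z$ for all $i<j$. On each line of $x+\Z^d$ in direction $e_1$, this imposes $\min(j,n)$ conditions. Indeed, that is so for $\eta=0$, counting multiplicities, and hence also for small $\eta$. Therefore restriction to $a_1\in s_j+\Z$ maps $\cV_j\ominus\cV_{j+1}$ isomorphically onto the space with fibers $V_j(x)$.

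Write $\cV_J=\pi\cV$, where $\pi(a)=\prod_{j<J}(1-e^{2\pi i(s_j-a_1)})$. The space $\cV$ depends continuously on $\eta$, including at $\eta=0$, and its fibers have dimension $\sum_{j\ge J}\chi_j$. Represent $F\in PW_S$ as
\[
F=\sum_{j<J}T^jF_j+T^J\pi g,\qquad F_j\in\cV_j\ominus\cV_{j+1},\quad g\in\cV .
\]
For $a_1\in s_j+\Z$ and bounded real $\theta$, we have as $T\to\infty$
\[
T^{-j}F(a+\theta T^{j-J}e_1)=F_j(a)+\theta\,\partial_1\pi(a)\,g(a)+O(1/T).
\]
The nonzero constant $\partial_1\pi(a)$ can be absorbed in $F_j$. Away from the hyperplanes, $T^{-J}F/\pi$ tends to $g$. Now apply Lemma \ref{lem:flag} in each layer, rescaling the numbers $\theta$ accordingly.

Since invertibility is an open condition, we arrive at the following problem. \emph{It suffices to find an isomorphism from $\bigoplus_zL^2(A_z)\oplus\cV$ onto an $\ell^2$ space, whose rows are}
\begin{equation}\label{eq:rows}
\widehat G_z(\lam)+\theta_{z,\lam}\,g(\lam+z)\qquad(\text{one for each $z$ and $\lam\in\Z^d$}),
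\end{equation}
\emph{together with some values $g(\lam+a)$.} Here the real numbers $\theta_{z,\lam}$ and the vectors $a$ range over finite sets. A small perturbation takes the $a$'s off the hyperplanes.

If $z$ is not special and $A_z=\T^d$, we take $\theta_{z,\lam}=0$, and $G_z$ drops out. If $z$ is variable, we take $\theta_{z,\lam}=1$.

\subsection{}
We now define $Y$, using $\eta=0$. Let $g^{(j)}_\lam$ be the term of degree $j$ in the Taylor series of $g$ at $\lam$, with respect to the first two variables. It is a binary form. We claim that the map
\begin{equation}\label{eq:onto}
g\longmapsto\big(\{g(\lam+z)\}_{z\text{ variable}},\ \{g^{(j)}_\lam\}_{j\le k_\lam}\big)_{\lam\in\Z^d}
\end{equation}
takes $\cV$ onto the corresponding $\ell^2$ space.

On each line with $n\ge J+c_1N$, we can prescribe the derivatives of $g_x$ in $a_1$ up to order $k+1$ at all the points $s^0_j$. Such lines fill a cube of side $c_1N$. The variable points of a group are generic, apart from boundedly many distinct ones on an axis. So in every fiber we can prescribe the values at the variable points, together with the Taylor polynomial of degree $k+1$ at $0$. This proves the claim with $k$ in place of $k_\lam$.

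It remains to prescribe the degrees $k+1,\dots,k'$ on $L^*$. Passing to fibers for $L$, these are Taylor terms at $0$ of
\[
\sum_{l\in L/\Z^d}e^{-2\pi ia\cdot(x+l)}g_{x+l}(a).
\]
Fix a ball on which the fiber of $\cV$ is constant. Take $\psi$ in this fiber which vanishes at the variable points, and whose Taylor series starts with a given monomial of degree $k+1$. Put $g_{x+l}=\alpha_l\psi$ if $x+l$ is in the ball, and $g_{x+l}=0$ otherwise. If $c$ is small, the ball contains a grid of points of $x+L$ of side $k'+1$. Then $\sum\alpha_le^{-2\pi ia\cdot(x+l)}$ can have any Taylor polynomial of degree $k'$. The claim follows.

Let $\cV'$ consist of those $g\in\cV$ with $g_\lam^{(j)}=0$ for $j<k_\lam$, and with $\{g(\lam+z)\}_\lam\in L^2(A_z)$ for every variable $z$. By the claim, its fibers for $L$ have dimension \eqref{eq:dimY}, with some constant. Fix pairwise independent vectors $\omega_0,\omega_1,\dots$ in $\R^2$, with $\omega_1=(1,0)$. Put
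\[
\widehat y_i(\lam)=g_\lam^{(k_\lam)}(\omega_{w+i}),\qquad 1\le i\le n_\lam-w .
\]
The map $g\mapsto y$ takes $\cV'$ onto $X$. It acts on the fibers by a constant matrix, because the Taylor terms of lower degree vanish.

Now impose $g=0$ on generic cosets $a+L^*$, as many as are needed to bring the dimension down to $\delta$. These equations have maximal rank on the fibers of $\cV'$, and on the preimages of $0$ and of the given subspaces $V$. So $g\mapsto y$ maps their solutions isomorphically onto a step space $Y$ which satisfies (i).

\subsection{}
Suppose that $H_0\oplus Y$ is solvable. The solving system is given at each $\lam$ by a real matrix $W_\lam$ with $n_\lam$ columns and independent rows. After a small perturbation, only finitely many different matrices occur. We shall imitate $W_\lam$ by a cluster of points near $\lam$. We drop the index $\lam$ from $n_\lam$ and $k_\lam$.

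By \eqref{eq:onto}, for small $\eta$ we can write $g=g_0+g_1$ as follows. The Taylor terms of $g_0$ of degree less than $k$ vanish. The function $g_1$ is given by a bounded right inverse, and has
\[
(g_1)^{(j)}_\lam=\eta^{k-j}\,T^{(k-n)^2-(j-n)^2}\,Q_j\qquad(j<k),
\]
where the binary forms $Q_j=Q_{j,\lam}$ are new unknowns, and $T$ is a new large parameter. Put $Q_k=(g_0)^{(k)}_\lam$. As $\eta\to0$, the function $g_1$ disappears from the variable rows and from the generic cosets, while
\[
\eta^{-k}T^{-(k-n)^2}g(\lam+\eta r\omega)\longrightarrow\sum_{j\le k}T^{-(j-n)^2}r^jQ_j(\omega)\qquad(\omega\in\R^2).
\]
Take $r=T^{2(j-n)}$ or $r=\theta T^{2(j-n)+1}$, normalize, and let $T\to\infty$. We obtain the rows
\begin{equation}\label{eq:gates}
Q_j(\omega),\qquad Q_j(\omega)+\theta Q_{j+1}(\omega)\quad(0\ne\theta\in\R).
\end{equation}
For the layer of $A_i$ we choose $c_j=T^{2u_i}$, with $u_i=100(i+1)$. With a suitable $\theta_{z,\lam}$, its special row \eqref{eq:rows} becomes
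\begin{equation}\label{eq:input}
\widehat G_i(\lam)-Q_{n+u_i}(\omega_1).
\end{equation}
It remains to choose rows \eqref{eq:gates} which, together with \eqref{eq:input}, eliminate $Q_0,\dots,Q_{k-1}$ and leave $W_\lam(\widehat G(\lam),\widehat y(\lam))$.

For $j<n$ impose $Q_j=0$. For $n\le j<k$ impose $j+1-n$ zeros on $Q_j$, in directions other than $\omega_0,\dots,\omega_n$. Then $Q_j$ is parametrized by the vector $\xi^j=(Q_j(\omega_1),\dots,Q_j(\omega_n))$. By Lagrange's formula, $Q_j(\omega_0)$ is a real combination of its entries with no zero coefficient.

We link $Q_j$ to $Q_{j+1}$, for $n\le j<k-1$, by $n$ equations \eqref{eq:gates}. If we use the directions $\omega_1,\dots,\omega_n$, then $\xi^{j+1}$ is obtained from $\xi^j$ by any invertible real diagonal matrix. If we replace one $\omega_i$ by $\omega_0$, with a generic $\theta$, we can keep the other entries and replace the $i$-th by a combination with no zero coefficient. With diagonal steps before and after, this combination is arbitrary. Two such replacements give any elementary row operation. So an elementary operation takes six steps, and any matrix in $GL_n(\R)$ takes $O(n^2)$ steps.

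Put $\xi=\xi^n$. We arrange that at time $n+u_i$ the first entry is $\xi_{i+1}$, so that \eqref{eq:input} reads $\xi_{i+1}=\widehat G_i(\lam)$. Next we bring each entry of $W_\lam\xi$ in turn to the first place, and impose $Q_j(\omega_1)=0$ at that time. Finally we arrange that $\xi^{k-1}=\xi$, and impose $Q_{k-1}(\omega_{w+i})=Q_k(\omega_{w+i})$, that is, $\xi_{w+i}=\widehat y_i(\lam)$. All this takes $O(n^3)$ steps.

The limiting system is now block triangular, and its last block is the system $W$ on $H_0\oplus Y$. It is therefore invertible. So is the actual system, if $T$ is large and then $\eta$ is small. This proves Proposition \ref{prop:mult}. \qed

\section{Cutting by half-spaces}\label{sec:cut}

\subsection{}
Translations are not real multipliers, so we group the coordinates in pairs. A \emph{complex variable} $Z$ is a pair of coordinates $G,G'$, written as $Z_\pm=G\pm iG'$. For any multiplier $\mu$, the map $(Z_+,Z_-)\mapsto(\mu Z_+,\bar\mu Z_-)$ is given by a real matrix. In particular we may translate $Z_+$ by $t$ and $Z_-$ by $-t$.

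A \emph{variable on a set $K$} is a complex variable which ranges over
\[
Z_+\in L^2(K),\qquad
\begin{cases}Z_-\in L^2(-K)&\text{in Case I},\\ Z_-=0&\text{in Case II}.\end{cases}
\]
On such variables we may impose equations with complex multipliers. In Case I, we impose the equation for the $Z_+$ together with the conjugate equation for the $Z_-$, which amounts to two real equations. Conjugation of Fourier coefficients turns any statement on the $Z_+$ into the reflected statement on the $Z_-$. In Case II, we impose the sum of the two equations, which is one real equation. In either case it is enough to follow the components $Z_+$.

\begin{lemma}\label{lem:extract}
Let $r$ bases be chosen from $\cN$, and let $m>6r$. There is a matrix $\mathsf M$ of real multipliers, with at most $w$ rows, whose entries are finite combinations of rational translations, such that $H_0\cap\ker\mathsf M$ is equivalent by (R1) to a direct sum of variables on parallelepipeds $\Pi_1,\dots,\Pi_r$. Its dimension function is $\chi^L_{\sum\1_{\Pi_i}^\sharp}$, for any $L$ containing a certain finite set of rational vectors.

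The facets of $\Pi_i$ have the chosen normals, and lie on rational translates of facet hyperplanes of $S$. The $\Pi_i$ can be taken arbitrarily small, with shapes and relative sizes close to prescribed ones. Two of them with the same normals can be taken to be translates of each other.
\end{lemma}

\begin{proof}
We describe the equations for one variable $Z$. They use six bands of its own, and also $A_0$ and the wall sets, which are shared. All translations are rational.

The functions on two bands form a complex variable. Its components vanish outside the union of the bands, and are arbitrary on the intersection. Take two such variables. Translate them vertically by about $-(b^+-3\gamma)$ and $-(b^-+3\gamma)$, and require the results to be equal. Call the common value $Z$. By \eqref{eq:band}, $Z_+$ is supported in $|x_d|\le5\gamma$, and $Z_-$ in $|x_d-b^+-b^-|\le5\gamma$. Moreover,
\begin{equation}\label{eq:inner}
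\text{every $Z_+$ supported close enough to $0$ occurs, with $Z_-=0$.}
\end{equation}

To \emph{test $Z$ on $A$ at $t$} means to require that $\tau_tZ_++\tau_{-t}Z_-$ be equal to the coordinate $G\in L^2(A)$. If the two terms have disjoint supports, this says that $Z_+$ is supported in $A-t$, and $Z_-$ in $A+t$. When $t$ is interior to $A$, property \eqref{eq:inner} is preserved.

Let $A,A'$ be two further bands, with extreme heights $a^\pm$ and $a'^\pm$, labeled so that $a'^++a'^-\le a^++a^-$. Test $Z$ on $A$ at an interior point near a highest point, and on $A'$ at an interior point near a lowest point. Up to arbitrarily small errors, we get $x_d=0$ on the support of $Z_+$, and $a^++a^-\le x_d\le a'^++a'^-$ on the support of $Z_-$. By (G1), $A$ has finitely many highest and lowest points. So there are finite sets $X_+\ni0$ and $X_-$ such that $Z_\pm$ is supported in as small a neighborhood of $X_\pm$ as we wish.

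For each $x\in X_+\setminus\{0\}$, property (S1) gives an open set of $t\in A_0$ with $x+t\notin\overline{A_0}$. A test at such a $t$ removes the part of $Z_+$ near $x$. In Case II, property (S3) allows us to remove in the same way the part of $Z_-$ near each point of $X_-$. Finally we test $Z$ on the wall sets, at $2d$ points close to their flat boundary pieces. This cuts the support of $Z_+$ down to a parallelepiped, which we place inside the neighborhood given by \eqref{eq:inner}. In Case I, (S2) gives the reflected conclusions for $Z_-$.

If several tests use the same set, we add their left hand sides in a single equation. The points $t$ vary over open sets, or over open pieces of hyperplanes, so we can make all the points of the sets $X_++t$ and $X_--t$ distinct. We then choose the neighborhoods of $X_\pm$ so small that the tests have disjoint supports, and act independently. Unused coordinates are set equal to zero. The variables $Z$ determine all the coordinates, and are obtained from them by rational translations. This gives the assertions on the kernel.

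The width of $\Pi_i$ in a direction $\nu$ depends only on the difference of the two test points used for $\nu$. To get two translates, we use the same differences for both.
\end{proof}

\subsection{}\label{sec:knife}
Take variables $Z,Z'$ on two translates of a small parallelepiped. Move them so that they share a facet, and lie on the two sides of the boundary of a half-space $\mathsf H$. Their union is a parallelepiped $\Pi$, and Lemma \ref{lem:small} gives a Riesz basis $E(\Lam)$ for it. Let $u$ be any complex variable supported in $\Pi$. The equation
\[
\widehat Z+\widehat Z'=\widehat u\quad\text{on }\Lam
\]
is invertible in $(Z,Z')$, and it forces $Z=\1_{\mathsf H}u$. So by (R2), at the cost of two parallelepipeds, we may adjoin the coordinate $\1_{\mathsf H}u$.

We let some of the $\Pi_i$ be boxes, much smaller than the other $\Pi_i$, and call them \emph{sources}. By repeating the operation above, we can split the variable on a source into independent variables on the parts of a partition by admissible hyperplanes. The number of parallelepipeds used depends only on the number of hyperplanes in each direction. A variable on a small parallelepiped can always be discarded, by Lemma \ref{lem:small} and (R2).

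\subsection{}\label{sec:lattices}
By Section \ref{sec:generic}, there are arbitrarily large integers $q$, and vectors $k_i\in\Z^d$, with $|k_i-q\nu_i|\le q^{-3d^2}$ for $1\le i\le d$. Let $L_1\supset\Z^d$ be the lattice dual to the one spanned by the $k_i$. We may assume that it contains the rational vectors of Lemma \ref{lem:extract}. Put
\begin{equation}\label{eq:param}
n=q^{3d^2},\qquad P=nq,\qquad M=n/q^{d-1},\qquad L_2=L_1/n .
\end{equation}
\emph{From now on lengths are measured in units of $1/P$.} Then $L_2$ has a basis which tends, as $q\to\infty$, to the basis dual to $\nu_1,\dots,\nu_d$. For $|x|=O(n)$, the coordinates of $x$ in this basis differ from the numbers $\nu_i\cdot x$ by $o(1)$.

Let $X_0$ be the box domain of $L_1$ obtained from the box $|\nu_i\cdot x|\le0.6n$. It consists of boundedly many boxes, and contains the box $|\nu_i\cdot x|\le n/3$. For large $q$ it fits inside a source, once the latter is moved to the origin. Let $\sigma\subset X_0$ be a union of boundedly many admissible polytopes. Split a source into $\sigma$, $X_0\setminus\sigma$ and some boxes, discard the boxes, and restrict the Fourier coefficients to $L_1^*$. We obtain variables on $\sigma$ and on its complement in the torus $\R^d/L_1$. We call this pair the \emph{mask} of $\sigma$.

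If $Z,Z'$ is the mask of $\sigma$, the equation $Z+Z'=u$ adjoins $\1_\sigma u$, now for an arbitrary function $u$ on the torus. The main point of this section is that one mask for $L_1$ yields about $n^{d-1}$ masks for $L_2$.

\begin{proposition}\label{prop:cut}
There are $c>0$ and a bounded number of masks, the bounds depending only on $\cN$, with the following property for large $q$. Let $E$ be a sum of at most $cn^{d-1}$ terms \eqref{eq:terms}, with sets $K$ of diameter at most $c$. Then the direct sum of these masks reduces to a step space $U_1\subset L^2(\T^d)^4$ for $L_2$, with dimension function $\chi^{L_2}_{E^\sharp}+\mathrm{const}$.
\end{proposition}

\begin{proof}
Use coordinates in which $L_2=\Z^d$ and $L_1=n\Z^d$. The cosets of $L_2^*$ in $L_1^*$ are indexed by $a\in(\Z/n\Z)^d$. The restriction of $\widehat G$ to the coset $a$ corresponds, up to a unimodular factor, to the function
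\[
x\longmapsto\sum_{0\le l_i<n}G(x+l)z^l,\qquad z_i=e^{-2\pi ia_i/n},
\]
on the unit cube. Call $a$ \emph{good} if $|a_i|\le n/(50d)$ for all $i$, and $\sum a_i=0$. There are at least $cn^{d-1}$ good cosets.

Fix $\nu\in\cN$. After permuting and reflecting the coordinates, its coefficients are non-negative and the last one is the largest. Let $\sigma$ be the part of the correspondingly reflected box $0<\nu_i\cdot x<n/4$ which lies below the hyperplane with normal $\nu$ through the center of the unit cube at $(0,\dots,0,\lfloor n/8\rfloor)$. If $x$ is not within $o(1)$ of the faces of the unit cube, then $I(x)=\{l:x+l\in\sigma\}$ is a lower set in $\Z_{\ge0}^d$.

Order the cosets lexicographically, allowing the order of the values of $a_i$ to depend on $a_1,\dots,a_{i-1}$. This labels the cosets by vectors $l$ with $0\le l_i<n$. For $l\in I(x)$, form the product over $i$ of the linear polynomials in $z_i$ which vanish at the $l_i$ preceding values. It involves only monomials from $I(x)$, and its first nonzero value is at the coset labeled $l$. So the pivots of the fiber of $L^2(\sigma)$ are exactly the labels in $I(x)$.

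Apply Lemma \ref{lem:flag} to $L^2(\sigma)$ and its orthogonal complement. The mask reduces to a direct sum, over the cosets, of masks on $\R^d/L_2$. The set belonging to the label $l$ agrees with $\sigma-l$, except within $o(1)$ of the faces of the cube.

We choose the order so that the values $|a_i|\le n/(50d)$ come first, for $i<d$. On each line containing a good coset, we give that coset the last label $l_d$ for which the hyperplane meets the axis of the cube at $l$. The hyperplane then contains a point of this cube at a distance from the faces which is bounded below. (If $\nu$ is one of the $\nu_i$, it passes near the center.) Thus every good coset receives a mask which is a half-space with normal $\nu$ in a ball of fixed radius. For $\nu=\nu_i$, this mask is a slab of width $\frac12+o(1)$, away from the faces of the cube.

The masks on different cosets can be translated independently. Each nonzero point of $\R^d/L_2$ is separated from $0$ by a translate of one of the slabs, with both points away from the exceptional faces. By compactness, boundedly many such translates have an intersection which contains a neighborhood of $0$ and lies in a given small ball. Intersecting further with half-spaces, we obtain any admissible $K$ of diameter at most $c$. So with boundedly many masks we can multiply by $\1_K$ on each good coset, where $K$ may depend on the coset.

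Take one more source, and turn it into a variable $u$ on all of $\R^d/L_1$. Assign the terms of $E$ to distinct good cosets, and impose $u=0$ on the other cosets. For a term $\1_{K+t}-\1_K$, replace $u$ on its coset by the pair
\[
\big((1-\1_K)u,\ \tau_t(\1_Ku)\big).
\]
For a term $-\1_K$, keep $(1-\1_K)u$, and discard $\1_Ku$ by Lemma \ref{lem:small}. Unused masks are applied to the zero function. The two complex variables which remain form the space $U_1$.
\end{proof}

\section{Reduction to one dimension}\label{sec:sheets}

\subsection{}
In this section we choose $E$ so as to simplify the function
\[
f=f_0-\sum_i\1_{\Pi_i}\in\cT .
\]
Lengths are still in units of $1/P$. Constants implied by $O(\cdot)$ may depend on $f$, but not on $q$ or on the integer $D$ below.

Fix a primitive vector $v\in L_2$, with coordinates independent of $q$, such that the numbers $\nu\cdot v$ stay away from zero. Normalize the functionals by $\nu\cdot v=1$. For $u\in L_2+\R v$, define $\kappa(u)\in\R/\Z$ by $u-\kappa(u)v\in L_2$. Choose distinct odd primes $M_1,\dots,M_{d-1}$ in $[M,2M]$, and let $Q$ be their product.

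For each $\nu\in\cN$ we make the following choices. Complete $\nu$ to a basis by normals $y_1,\dots,y_{d-1}\in\cN$, and write $y(x)=(y_1\cdot x,\dots,y_{d-1}\cdot x)$. Let $\Gamma$ be the projection of $L_2$ to $\nu^\perp$ along $v$. Every open cone contains a basis of a given lattice. So $\Gamma$ has a basis $b_1,\dots,b_{d-1}$ whose coordinate functions $\beta_i$ are strictly increasing in each $y_j$. We take it from the limiting lattice, so that its shape stays bounded. Let $\Gamma_0$ be spanned by the vectors $M_ib_i$.

Let $\cG_\nu\subset\R/\Z$ be generated by the $\kappa(b_i)$, and by the values of $\nu$ at the vertices of $S$ and of the polytopes representing $f_0$. It contains also the values of $\nu$ on those facets of the $\Pi_i$ which have normal $\nu$. By (G2), it is the direct sum of the two subgroups just named, each of them is free, and the sum of the groups $\cG_\nu$ is direct. Define a homomorphism $\rho:\cG_\nu\to\R/\Z$ by $\rho(\kappa(b_i))=1/M_i$, and $\rho=0$ on the second subgroup. Then $\rho\circ\kappa$ identifies $\Gamma/\Gamma_0$ with $\frac1Q\Z/\Z$.

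Let $\theta=(\theta_\nu)$, where $\theta_\nu\in\operatorname{Hom}(\cG_\nu,\R)$. By Kronecker's theorem, every nonempty open set contains a point $\theta$ such that
\begin{equation}\label{eq:kron}
Dg=\rho(g)+\theta_\nu(g)\pmod1\qquad(g\in\cG_\nu,\ \nu\in\cN)
\end{equation}
for some integer $D$, which can be taken arbitrarily large. We restrict $\theta_\nu$ to the open cone where the numbers $M_i\theta_\nu(\kappa(b_i))$ are positive and have ratios less than $2$. Put
\[
L=L_2+\Z\,v/D .
\]
The torus $\R^d/L$ is fibered into circles parallel to $v$. We give each circle length $1$.

\begin{proposition}\label{prop:sheets}
For each $\nu$ there is a function
\begin{equation}\label{eq:phi}
\varphi_\nu(x)=\sum_k\pm\1_{[\theta_\nu(g_k),\infty)}(x),\qquad g_k\in\cG_\nu,\quad\sum_k\pm1=0,\quad\sum_k\pm g_k=0,
\end{equation}
with $O((P/M)^{d-1})$ terms, whose signs and elements $g_k$ do not depend on $\theta$ or $D$, such that the following holds. If \eqref{eq:kron} is satisfied and $D$ is large, there is a sum $E$ of $O(MP^{d-2}+P^{d-1}/M)$ terms \eqref{eq:terms}, with small sets $K$, such that on almost every circle
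\begin{equation}\label{eq:final}
\chi^L_{(f+E)^\sharp}(x)=\mathrm{const}+\sum_{\nu\in\cN}\sum_{j=1}^Q\varphi^\sharp_\nu(x-c_{\nu j}).
\end{equation}
The constant is the same for all the circles. The points $c_{\nu j}$ depend on the circle, and
\begin{equation}\label{eq:strands}
|c_{\nu j}-c_\nu-j/Q|\le C_0|\theta_\nu|
\end{equation}
for some point $c_\nu$, with $C_0$ independent of the circle, $\theta$ and $D$.
\end{proposition}

\subsection{}\label{sec:sheet}
We first construct a surface $\Sigma$ whose intersections with the circles will be the points $c_{\nu j}$. Put $\eps_i=-M_i\theta_\nu(\kappa(b_i))/D$. These numbers are negative, and tend to zero as $D\to\infty$. By \eqref{eq:kron}, the vectors $M_ib_i+\eps_iv$ span a subgroup $L'$ of $L$. On $\nu^\perp$ define
\[
u_1(x)=\sum_i\eps_i\,\langle\beta_i(x)/M_i\rangle ,
\]
where $\langle t\rangle$ is the nearest integer. This function is odd, and non-increasing in each $y_j$. It is constant on the \emph{tiles}, which are the $\Gamma_0$-translates of a parallelepiped. The points $\tilde\gamma=\gamma+u_1(\gamma)v$, $\gamma\in\Gamma$, form an $L'$-invariant set. Put
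\[
u_2(y)=\max\{u_1(\gamma):y(\tilde\gamma)\ge y\},\qquad u(y)=\tfrac12\big(u_2(y)-u_2(-y)\big),
\]
and let $\Sigma$ be the boundary of the set $\{x:\nu\cdot x\le u(y(x))\}$.

The surface $\Sigma$ is $L'$-invariant and symmetric about $0$. It consists of admissible pieces, boundedly many in each unit ball. Since $u$ is non-increasing and $y_j\cdot v>0$, each line parallel to $v$ meets $\Sigma$ exactly once. Outside a bounded neighborhood of the boundaries of the tiles, $\Sigma$ coincides with the graph of $u_1$, and everywhere it is within $O(\max|\eps_i|)$ of that graph. Hence by \eqref{eq:kron}, its image in $\R^d/L$ meets each circle in $Q$ points $c_{\nu j}$, which satisfy \eqref{eq:strands}.

Let $\xi\in L_2+\R v$ and $0\le\ell<1$ be such that $\kappa(\xi)$ and $\ell$ belong to $\ker\rho$. Consider the region between $\Sigma+\xi$ and $\Sigma+\xi+\ell v$, taken modulo $L'$. On each circle its periodization is, up to a constant,
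\begin{equation}\label{eq:slab}
\sum_{j=1}^Q\big(\1_{[\alpha,\infty)}-\1_{[\alpha',\infty)}\big)(x-c_{\nu j}),\qquad\alpha=\theta_\nu(\kappa(\xi)),\quad\alpha'=\alpha+\theta_\nu(\ell).
\end{equation}

We need also a formal version of $\Sigma$. Let $z_0$ be the standard triangulation of a block of $M_1\times\dots\times M_{d-1}$ cells of the lattice $\Gamma$, within a bounded distance of the tile containing $0$. Let $\zeta$ be obtained from $z_0$ by moving each vertex $\gamma$ to $\tilde\gamma$. Then
\[
\partial z_0\equiv0\pmod{\Gamma_0},\qquad\partial\zeta\equiv0\pmod{L'},\qquad|\zeta-z_0|+|\partial\zeta|=O(M^{d-2}).
\]
In $\R^d/L'$, the cycles $\Sigma$ and $\Phi\zeta$ both have degree one along $v$, and they agree away from the boundaries of the tiles. So their difference bounds a function which is supported near these boundaries, and is determined by boundedly many hyperplanes in each unit ball. We restrict this function to a fundamental domain of $L'$ which is a union of boxes in the coordinates $y$. Thus
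\begin{equation}\label{eq:psi}
\Sigma=\Phi\zeta+\partial\psi\quad\text{in }\R^d/L',
\end{equation}
where $\psi$ is a signed sum of $O(M^{d-2})$ admissible polytopes of bounded diameter.

\subsection{}
\begin{proof}[Proof of Proposition \ref{prop:sheets}]
Subdivide barycentrically the polytopes which represent $f$ as an element of $\cT$, and apply $\sd_P$. We get a short formal chain $c_f$ with $\Phi c_f=f$. Its boundary is a sum of a fixed number of chains $z-\tau_tz$. Each $z$ subdivides an oriented simplex, lying in a hyperplane $\nu\cdot x=s$, and both $s$ and $\nu\cdot t$ belong to $\cG_\nu$.

Consider one such pair. The vectors $\xi\in sv+\Gamma$ with $\rho(\kappa(\xi))=0$ form a coset of $\Gamma_0$. Let $\Xi$ be the set of those for which $\tau_\xi z_0$ lies in the simplex. Orient $z_0$ and $\zeta$ like $z$, and put $z_1=\sum_{\xi\in\Xi}\tau_\xi z_0$. Then $\#\Xi=O((P/M)^{d-1})$, the area of $[z-z_1]$ is $O(MP^{d-2})$, and
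\[
|\partial z|+|\partial z_1|=O(P^{d-2}),\qquad\partial z_1\equiv0\pmod{\R^d}.
\]
We can also write
\[
t=l+\ell v+t',\qquad l\in L_2,\quad0\le\ell<1,\quad\rho(\ell)=0,\quad t'\in\nu^\perp,\quad|t'|=O(M).
\]
For each $\xi\in\Xi$, subtract from $c_f$ the formal prism with boundary $\tau_\xi\zeta-\tau_{\xi+\ell v}\zeta$ plus a lateral part. In the boundary of the new chain, the pair $z-\tau_tz$ is replaced by
\begin{equation}\label{eq:four}
\begin{split}
(1-\tau_t)(z-z_1)&+(1-\tau_l)\tau_{\ell v}z_1+\tau_{l+\ell v}(1-\tau_{t'})z_1\\
&-\sum_{\xi\in\Xi}\big((1-\tau_{\ell v})\tau_\xi(\zeta-z_0)+\text{lateral part}\big).
\end{split}
\end{equation}

We check the hypotheses of Lemma \ref{lem:fill} term by term. In the first term, Lemma \ref{lem:iso} replaces $z-z_1$ by a short chain of size $O(MP^{d-2})$, modulo a cycle in its hyperplane. The second term is $\equiv0\pmod{L_2}$. The third differs, by a cycle in a hyperplane, from the prism over a translate of $\partial z_1$ along $t'$. Cut into $O(M)$ steps, this prism is short, has size $O(MP^{d-2})$, and is $\equiv0\pmod{\R^d}$. The last sum is short, has size $O(P^{d-1}/M)$, and is $\equiv0\pmod{\R^d}$.

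For each $\nu$ we subtract one more prism, with $\xi=0$. Its length $\ell\in\ker\rho$ is chosen so that the signed sum of the lengths of all the prisms for $\nu$ is zero in $\cG_\nu$. Its boundary is short, has size $O(M^{d-1})$, and is $\equiv0\pmod{\R^d}$.

By Lemma \ref{lem:fill}, there is a sum $E$ of the stated size such that $f+E$ has, up to a constant, the same periodization as the $\Phi$-image of the prisms. The lateral parts cancel modulo $L'$. So by \eqref{eq:psi}, each of these images differs from $\pm$ the region between two translates of $\Sigma$ by $\pm\tau_\xi(\tau_{\ell v}\psi-\psi)$. We include these differences in $E$, which adds $O(P^{d-1}/M)$ terms. Summing \eqref{eq:slab} over the prisms, we get \eqref{eq:final} without the symbols $\sharp$. Since $\Sigma=-\Sigma$, it holds with them as well.
\end{proof}

\subsection{}\label{sec:window}
We shall need a window around the points $c_{\nu j}$. Let
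\[
A=\bigcup_{l\in L'}\big(l+\{\nu\cdot x\le0,\ y(x)\le0\}\big).
\]
Like $\Sigma$, the boundary of $A$ is a graph in direction $v$, within $O(\max|\eps_i|)$ of the graph of $u_1$. Since the $\eps_i$ are comparable, only boundedly many $l$ contribute to it over each tile.

Given $R$, put $r=2R|\theta_\nu|/D$. For large $D$, the set $(A+rv)\setminus(A-rv)$ has a fundamental domain $\sigma_\nu$ for $L'$, lying within $O(M)$ of the origin, which is a union of admissible parallelepipeds. Their number is bounded in terms of $\cN$ alone. Suppose that $R$ is large and $|\theta_\nu|$ is small. Then on each circle the function $\omega_\nu=\chi^L_{\sigma_\nu}$ satisfies
\begin{equation}\label{eq:window}
0\le\omega_\nu\le1,\qquad
\omega_\nu(x)=\begin{cases}1,&\min_j|x-c_{\nu j}|\le R|\theta_\nu|,\\0,&\min_j|x-c_{\nu j}|\ge3R|\theta_\nu|.\end{cases}
\end{equation}
The same is true of $\frac12(\omega_\nu(x)+\omega_\nu(-x))$.

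\section{The one-dimensional problem}\label{sec:one}

\subsection{}
For a function $\chi$ with values in $\{0,\dots,2B\}$, put
\[
H(\chi)=\bigoplus_{j=1}^{2B}L^2(\{\chi\ge j\}).
\]
In this section the functions are on the circle $\T$, and we number the normals $1,\dots,s$. By a \emph{form} we mean an integer combination of the numbers $\theta_\nu(g)$, regarded as a function of $\theta$. Let $\varphi_1,\dots,\varphi_s$ be any functions of the type \eqref{eq:phi}, with at most $B$ terms in all. Let $U_0$ be the projection of $L^2(\T)^{2B}$ onto the first $B$ coordinates.

\begin{proposition}\label{prop:one}
Let $Q$, $C_0$ and open cones for $\theta_1,\dots,\theta_s$ be given. For every sufficiently large $R$, there is a nonempty open set $\Theta$ of arbitrarily small vectors $\theta$ in these cones, with the following property.

For $\theta\in\Theta$ there are columns $a_\nu$ and rows $b_\nu$, whose entries are finite combinations of translations, such that whenever \eqref{eq:strands} and \eqref{eq:window} hold, the operator
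\begin{equation}\label{eq:U}
U_0(1+a_1\omega_1b_1)\cdots(1+a_s\omega_sb_s)
\end{equation}
is an isomorphism from $H(\chi)$ onto $L^2(\T)^B$, where $\chi=B+\sum_{\nu,j}\varphi_\nu(x-c_{\nu j})$. The norm of the inverse is bounded independently of the $c_{\nu j}$ and $\omega_\nu$. The $b_\nu$ are real multipliers. If the $\varphi_\nu$ are even, then so are the $a_\nu$ real multipliers.
\end{proposition}

We start with a single function $\varphi=\varphi_\nu$ on $\R$. Let $P_X$ and $P_Y$ be the projections of $L^2(\R)^B$ onto $\bigoplus L^2(X_k)$ and $\bigoplus L^2(Y_k)$, where $X_k=\{\varphi>k\}$ and $Y_k=\{\varphi<-k\}$ for $0\le k<B$.

\begin{lemma}\label{lem:greedy}
There are finitely many real matrices $\mathsf M_i$ and forms $t_i$, and an open subcone, such that for $\mathsf K=\sum\mathsf M_i\tau_{t_i}$ the operator $P_Y\mathsf KP_X$ is invertible between the two ranges, uniformly on the subcone. If $\varphi$ is even, then $\mathsf K$ can be chosen to be a real multiplier.
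\end{lemma}

\begin{proof}
Passing to subcones as needed, we may assume that each of the finitely many comparisons between forms made below has a constant outcome. The sets $X_k$ and $Y_k$ are finite unions of intervals whose endpoints are forms. The two families have the same total length, since $\int\varphi=0$. We prove the assertion for all such families, by induction on the number of intervals.

Take nonempty sets $X_k$ and $Y_l$. Let $\ell$ be the smaller of the lengths of the last interval of $X_k$ and the first interval of $Y_l$. Put $t=\min Y_l-\max X_k+\ell$. Then $X_k\cap(Y_l-t)$ is an interval $I$ of length $\ell$. Let $\mathsf K_0$ have the single entry $\tau_t$, in position $(l,k)$. Then $P_Y\mathsf K_0P_X$ maps $L^2(I)$ isometrically onto $L^2(I+t)$, and vanishes on the orthogonal complement. Removing $I$ and $I+t$ lowers the number of intervals. If $\mathsf K'$ works for the remaining sets, then $\mathsf K_0+\eta\mathsf K'$ works for small $\eta>0$.

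For symmetric sets, we count only the intervals of $X_k\cap(0,\infty)$ and $Y_l\cap(-\infty,0)$, and use $\tau_t+\tau_{-t}$. This step removes $\pm I$ and $\pm(I+t)$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition \ref{prop:one}]
We first factor $\mathsf K$ through one scalar function. Choose a form $\beta$ which, on a subcone, is at least ten times the absolute value of each $t_i$ and each jump point of $\varphi$. Let $b'$ be the row with entries $\tau_{k\beta}+\tau_{-k\beta}$, $1\le k\le B$, and let $a'=\frac12\mathsf K\,b'^{\top}$. Then $a'b'-\mathsf K$ involves only translations which move the support of $\varphi$ off itself. So if $R$ is large and $\theta_\nu$ is small, then $a'\omega_\nu b'$ and $\mathsf K$ have the same compression to the support of $\sum_j\varphi(x-c_{\nu j})$.

We now argue by induction on $\nu$. Let $U$ be the product \eqref{eq:U} up to the index $\nu-1$, and let $\chi'$ be the corresponding partial sum. Assume that $U$ is uniformly invertible on $H'=H(\chi')$, for an open set of $(\theta_1,\dots,\theta_{\nu-1})$. Let $P'$ be the orthogonal projection onto $H'$. Then
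\[
\mathsf E=(U|_{H'})^{-1}U=(P'U^*UP')^{-1}P'U^*U
\]
is a uniformly bounded projection onto $H'$.

We claim that $\mathsf E$ is nearly local at small scales. By the Neumann series, it can be approximated to any accuracy by a sum of operators $\mathsf E_t(x)\tau_t$. Here $t$ runs over a fixed finite set of forms in $\theta_1,\dots,\theta_{\nu-1}$, and the $\mathsf E_t$ are bounded matrix functions. On a smaller open set, those $t$ which are not identically zero stay away from $\frac1Q\Z$. Hence if $\mathcal J$ is a sufficiently small neighborhood of $c_\nu+\frac1Q\Z$, then
\begin{equation}\label{eq:local}
\|\1_{\mathcal J}\mathsf E\1_{\mathcal J}-\1_{\mathcal J}\mathsf E_0\|\le\delta,
\end{equation}
where $\delta>0$ is at our disposal. We may assume that $\mathsf E_0(x)$ is a projection onto the first $\chi'(x)$ coordinates, with norm bounded independently of $\delta$.

Put $\chi''=\chi'+\sum_j\varphi(x-c_{\nu j})$. Write $H(\chi'')=H_1\oplus H_+$ and $H'=H_1\oplus H_-$, where $H_1=H(\min(\chi',\chi''))$. Denote the orthogonal projections by $P_1$ and $P_\pm$. Define constant matrices
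\[
\mathsf R_{kj}=\eta^kj^kT^j,\qquad \mathsf R'_{jk}=\eta^kj^kT^{-j}\qquad(0\le k<B,\ 1\le j\le2B).
\]
We take $a_\nu=\eps\mathsf R'a'$ and $b_\nu=b'\mathsf R$, and write $a_\nu\omega_\nu b_\nu=\eps\mathsf F$.

We have to invert $\mathsf E(1+\eps\mathsf F):H_1\oplus H_+\to H_1\oplus H_-$. The block on $H_1$ is $1+O(\eps)$, and its Schur complement is
\[
P_-\mathsf EP_++\eps P_-\mathsf E\mathsf F(1-P_1\mathsf E)P_++O(\eps^2).
\]
If $\theta_\nu$ is small, then $\mathsf F=\1_{\mathcal J}\mathsf F\1_{\mathcal J}$, and $H_+$ and $H_-$ are supported on disjoint subsets of $\mathcal J$. By \eqref{eq:local}, the Schur complement equals
\begin{equation}\label{eq:schur}
\eps\,(P_-\mathsf E_0\mathsf R')\,\mathsf K\,\big(\mathsf R(1-\mathsf E_0)P_+\big)+O(\eps^2)+O(\delta).
\end{equation}

Consider a point where $\chi''-\chi'=r>0$. The fiber of $H_+$ is spanned by $r$ coordinate vectors $e_j$, and $\mathsf E_0e_j$ involves only smaller indices. Hence
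\[
T^{-j}\mathsf R(1-\mathsf E_0)e_j=(\eta^kj^k)_k+O(1/T).
\]
The rows $k<r$ form a rescaled Vandermonde matrix. So after multiplication on the right by an invertible matrix from a finite list, $\mathsf R(1-\mathsf E_0)P_+$ becomes the inclusion of the first $r$ coordinates, up to $O(\eta)+O_\eta(1/T)$. Where $\chi''-\chi'=-r<0$, each row of $P_-\mathsf E_0$ is a coordinate functional plus functionals with larger indices. In the same way, $P_-\mathsf E_0\mathsf R'$ becomes the projection onto the first $r$ coordinates.

Thus, up to invertible factors and small errors, the coefficient of $\eps$ in \eqref{eq:schur} is a direct sum of $Q$ copies of $P_Y\mathsf KP_X$. We choose $\eta$, $T$, $\eps$ and $\delta$ in this order. Then \eqref{eq:schur} is uniformly invertible for all sufficiently small $\theta_\nu$ in the subcone. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

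\subsection{Choice of the parameters}
We need the masks of Proposition \ref{prop:cut}, and the masks of the sets $\sigma_\nu$ from Section \ref{sec:window}. The number of parallelepipeds which Sections \ref{sec:knife} and \ref{sec:lattices} require for this is bounded in terms of $\cN$. This fixes $r$ in Lemma \ref{lem:extract}, and then $m$ and $w$. We choose $N'$ and $N$ by Proposition \ref{prop:mult} with $p=w+4$, and then the $\Pi_i$ by Lemma \ref{lem:extract}.

Next we take $q$ large. Let $B$ be the total number of terms in the functions $\varphi_\nu^\sharp$, which are again of the type \eqref{eq:phi}. By \eqref{eq:param},
\[
M=o(n),\qquad MP^{d-2}+P^{d-1}/M=o(n^{d-1}),\qquad B^3=O(q^{3d(d-1)})=o(P).
\]
So the sets $\sigma_\nu$ fit in $X_0$, the sum $E$ is short enough for Proposition \ref{prop:cut}, and every lattice containing $L_2$ is fine enough for Proposition \ref{prop:mult}.

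We apply Proposition \ref{prop:one} to the $\varphi^\sharp_\nu$. We then choose $\theta\in\Theta$ and a large $D$ satisfying \eqref{eq:kron}. This determines $L$ and $E$. Let $\chi$ be the right hand side of \eqref{eq:final}, with the constant replaced by $B$.

Let $U=\mathsf MH_0\subset L^2(\T^d)^w$, with $\mathsf M$ from Lemma \ref{lem:extract}, and let $U_1$ be given by Proposition \ref{prop:cut}. Up to constants, their dimension functions for $L$ are
\[
\sum_i\chi^L_{A_i}-\chi^L_{\sum\1_{\Pi_i}^\sharp}\qquad\text{and}\qquad\chi^L_{E^\sharp}.
\]
Since $f^\sharp=\1_S-\sum\1^\sharp_{\Pi_i}$, we can choose the constant in \eqref{eq:dimY} so that
\[
\delta(x)=\chi(x)+\operatorname{codim}\big(U(x)\oplus U_1(x)\big).
\]
Let $Y$ be given by Proposition \ref{prop:mult}, for the subspaces $U(x)\oplus U_1(x)\oplus V_j$, where $V_j\subset\C^{2B}$ is defined by the vanishing of the first $j$ coordinates, $0\le j\le2B$. It remains to show that $H_0\oplus Y$ is solvable.

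\subsection{The reductions}
By property (i) of $Y$ with $j=0$, the first $w+4$ coordinates of $Y$, together with $U\oplus U_1$, span $L^2(\T^d)^{w+4}$. So we may apply (R4) with $\mathsf M$ and the first $w$ coordinates. This replaces $H_0$ by variables on the $\Pi_i$. We turn these into masks, and discard those not needed. By Proposition \ref{prop:cut}, some of the masks reduce to $U_1$. We then apply (R4) again, with the identity on $U_1$ and the next four coordinates.

We are left with the masks of the $\sigma_\nu$, and with the space
\[
Y'=Y\cap\big(U\oplus U_1\oplus L^2(\R^d/L)^{2B}\big).
\]
By property (i), the last $2B$ coordinates are injective on the fibers of $Y'$, and their pivots are $1,\dots,\chi(x)$. By (R1), (R3) and Lemma \ref{lem:flag}, the space $Y'$ reduces to $H(\chi)$, taken on the torus $\R^d/L$.

Finally we realize the operator \eqref{eq:U}, acting on all the circles at once. Its translations are multipliers on $\R^d/L$. Let $G$ be a vector of $2B$ coordinates on this torus. Then $u=b_\nu G$ is obtained by real multipliers. Regard $u$ as a function on $\R^d/L_1$, and let $Z,Z'$ be the mask of $\sigma_\nu$.

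In Case II, we impose $Z_++Z'_+=u$, which is a real equation since $Z_-=Z'_-=0$. The restriction of $\widehat Z_+$ to $L^*$ is then a constant multiple of $\omega_\nu u$, and we may multiply it by the complex multipliers $a_\nu$. In Case I, we impose $Z_\pm+Z'_\pm=u$, and use $\frac12(Z_++Z_-)$. This replaces $\omega_\nu$ by its even part, which still satisfies \eqref{eq:window}. In this case the $\varphi_\nu^\sharp$ are even, so the $a_\nu$ are real.

Thus in both cases we may adjoin the coordinates $(1+a_\nu\omega_\nu b_\nu)G$, at the cost of one mask. We do so for $\nu=s,\dots,1$, and require the first $B$ coordinates of the result to vanish. By Proposition \ref{prop:one}, this last system is invertible on almost every circle, with a uniform bound. So it is an isomorphism from $H(\chi)$ onto $L^2(\R^d/L)^B$.

Hence $H_0\oplus Y$ is solvable, and by Proposition \ref{prop:mult} the set $S$ has a Riesz basis of exponentials. \qed

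\section{Remarks. Open problems}\label{sec:open}

\subsection{}
Does every polytope which is equidecomposable with a cube by translations have a Riesz basis of exponentials? Our proof can cut only in directions supplied by the facets. In the plane this costs nothing, since the edges of such a polygon can be subdivided and paired.

For $d\ge3$ the restriction is a real one. Let $T$ be a triangle, let $a/b$ be irrational, and let $S$ be a disjoint union of translates of $aT\times[0,b]$ and $(-bT)\times[0,a]$. The Hadwiger invariants of $S$ vanish, so it is equidecomposable with a cube (see \cite{Dup01}). But $\1_S\notin\cT$. Indeed, the signed sum of $\text{width}\otimes\text{height}\in\R\otimes_\Q\R$, over the vertical facets in one direction, vanishes on $\cT$ and does not vanish for $S$. Corollary \ref{cor:stable} applies to this set, but Theorem \ref{thm:main} does not.

\subsection{}
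The proof gives no useful estimate for the Riesz bounds, and the frequencies contain very tight clusters. Can the bounds be chosen to depend only on $d$ and on the number of pieces in the decomposition?

\subsection{}
The bases in \cite{GL18} are universal, in the sense that one quasicrystal serves all Riemann measurable bounded remainder sets of a given measure. Our set $\Lam$ depends on $S$. It would be interesting to know whether some form of universality survives when the translations generate a group of rank greater than $d+1$.

\end{document}
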